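\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CB}{\mathcal{B}}
\DeclareMathOperator{\dom}{dom}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{AF cores and nuclearity for categories of paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 22A22, 20F36}
\keywords{Category of paths, AF groupoid, amenability, Garside group}

\begin{abstract}
We characterize the degree functors on a countable finitely aligned category of paths for which the core is an AF groupoid. The condition is an ascending chain condition together with the absence of isotropy. In particular, three of the five hypotheses in Spielberg's sufficient condition can be deleted. We also characterize nuclearity of the Toeplitz and Cuntz-Krieger algebras, and deduce that subexponential growth of minimal common extensions is sufficient. For Garside monoids this growth condition is also necessary, because, as we show, amenable Garside groups are virtually abelian.
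\end{abstract}

\maketitle

\section{Introduction}

In this paper we give necessary and sufficient conditions for a finitely aligned category of paths to have an AF core, and for its $C^*$-algebras to be nuclear. Categories of paths were introduced by Spielberg (\cite{sp}) as a common setting for directed graphs, higher-rank graphs and ordered groups. Such a category $\Lambda$ has a groupoid $G$, a Toeplitz algebra $\CT C^*(\Lambda)$ and a Cuntz-Krieger algebra $C^*(\Lambda)$. A functor $\psi$ from $\Lambda$ to a group defines a cocycle on $G$, whose kernel $G^\psi$ is the \emph{core}. Extending an argument of Raeburn, Sims and Yeend (\cite{rsy}), Spielberg proved that $G^\psi$ is AF, and hence that the algebras are nuclear, under five hypotheses (\cite{sp}, Theorem 9.8). The group is abelian, $\psi$ is nondegenerate, $\psi$ is non-isotropic, and $\psi$ satisfies two finiteness conditions, recalled below as (S1) and (S2). He noted that his conditions appeared to be far from necessary.

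The construction has since been extended to left cancellative categories (\cite{sp2}), and further sufficient conditions for nuclearity have been found. Renault and Williams treated cocycles into amenable groups, and $P$-graphs over quasi-lattice ordered submonoids of such groups (\cite{rw}). For monoids the main tool has been the controlled maps of Laca and Raeburn (\cite{lr}, \cite{hnsy}). For Artin monoids the answer is completely known (\cite{cl}, \cite{ll}, \cite{li}). On the other hand, Dor-On and Li have shown that a submonoid of a group can have a nuclear algebra without embedding in any amenable group (\cite{dl}). Brown and Yetter asked, in a related setting, for a necessary and sufficient condition for amenability (\cite{by}). As far as we know, Spielberg's theorem has remained the most general criterion for a category of paths to have an AF core.

Our first result settles the question of the core. A \emph{move} replaces an initial segment of a path by another path of the same degree. Given finitely many moves, consider the minimal paths on which the various sequences of these moves can be performed. We prove that $G^\psi$ is AF if and only if these minimal paths never contain an infinite ascending chain, and $\psi$ is non-isotropic (Theorem \ref{t.af}). The group is arbitrary, and no other assumption is made on $\psi$. The same chain condition governs the core of the Cuntz-Krieger algebra. It follows that nondegeneracy and (S2) alone give Spielberg's conclusion (Corollary \ref{c.s2}).

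Our second result concerns nuclearity when there may be no AF core. We prove that the core is amenable if and only if paths can be cut at random, by a local rule, so that the discarded initial segment nearly absorbs the effect of a move (Theorem \ref{t.amenable}). With the trivial functor this characterizes nuclearity of $\CT C^*(\Lambda)$, and of $C^*(\Lambda)$, for every $\Lambda$. We then construct such rules whenever the minimal paths above grow subexponentially (Theorem \ref{t.growth}); the chain condition is the case of bounded growth. As one application, the algebras are nuclear whenever the initial segments of paths form finite distributive lattices of bounded dimension.

Finally, we prove that for Garside monoids the growth condition is necessary as well (Theorem \ref{t.garside}). This rests on a fact that we have not found in the literature: an amenable Garside group is virtually abelian. It is an analog of a theorem of Adams and Ballmann for CAT(0) groups (\cite{ab}), whose use of an invariant measure at infinity we borrow. The corresponding statement for solvable groups follows from \cite{ho} and \cite{val}.

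Two limitations should be stated. We characterize when the core is AF as a groupoid, and not when its algebra happens to be AF. The two notions differ for Cuntz-Krieger algebras (\cite{ms}), and the second is not understood even for higher-rank graphs (\cite{es}). Also, the growth condition, unlike the condition of Theorem \ref{t.amenable}, is not necessary in general (Remark \ref{r.sharp}).

Section \ref{s.moves} introduces moves, and section \ref{s.core} treats the core. Sections \ref{s.amenable} and \ref{s.growth} treat amenability and growth, and section \ref{s.garside} treats Garside monoids. Throughout, $\Lambda$ is a countable finitely aligned category of paths, and $\psi : \Lambda \to Q$ is a functor to a countable group, possibly trivial. We call $\psi(\alpha)$ the \emph{degree} of $\alpha$.

\section{Moves and their domains}
\label{s.moves}

We first recall what we need from \cite{sp}, sections 2--4 and 7. A category of paths is a small category with left and right cancellation whose only invertible elements are the vertices. We write $\alpha \le \beta$ if $\beta \in \alpha\Lambda$. This is a partial order, and $[\beta] = \{\alpha : \alpha \le \beta\}$ is the set of initial segments of $\beta$. We put $\sigma^\alpha(\alpha\beta) = \beta$. Finite alignment means that the set $\alpha \vee \beta$ of minimal common extensions is finite, and that $\alpha\Lambda \cap \beta\Lambda = \bigcup_{\eta \in \alpha \vee \beta} \eta\Lambda$. The same then holds for the set $\bigvee F$ of minimal common extensions of any nonempty finite set $F$.

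The unit space $X$ of $G$ consists of the nonempty directed hereditary subsets of $\Lambda$, with the topology inherited from $\{0,1\}^\Lambda$. The sets $Z(\alpha) = \{x : \alpha \in x\}$ are compact and open, and we write $X_v = Z(v)$ for a vertex $v$. The map $x \mapsto \alpha x = \bigcup_{\gamma \in x} [\alpha\gamma]$ is a homeomorphism of $X_{s(\alpha)}$ onto $Z(\alpha)$, with inverse $\sigma^\alpha$. The boundary $\partial\Lambda$ is the closure of the set of maximal elements of $X$. It is invariant and meets every $X_v$.

The elements of $G$ are classes $[\alpha,\beta,x]$, with $s(\alpha) = s(\beta)$ and $x \in X_{s(\alpha)}$. Here $[\alpha,\beta,x] = [\alpha',\beta',x']$ if and only if there are $\delta$, $\delta'$, $z$ with $x = \delta z$, $x' = \delta' z$, $\alpha\delta = \alpha'\delta'$ and $\beta\delta = \beta'\delta'$. The range of $[\alpha,\beta,x]$ is $\alpha x$, its source is $\beta x$, and $[\alpha,\beta,x][\beta,\gamma,x] = [\alpha,\gamma,x]$. By cancellation,
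\begin{equation}
\label{e.injective}
\beta \mapsto [\alpha,\beta,x] \quad\text{and}\quad \beta \mapsto [\beta,\alpha,x] \quad\text{are injective.}
\end{equation}
The groupoid $G$ is Hausdorff and ample, and the sets $Z(\alpha,\beta) = \{[\alpha,\beta,x] : x \in X_{s(\alpha)}\}$ are compact open bisections. By definition $\CT C^*(\Lambda) = C^*(G)$ and $C^*(\Lambda) = C^*(G|_{\partial\Lambda})$. The formula $c([\alpha,\beta,x]) = \psi(\alpha)\psi(\beta)^{-1}$ defines a continuous cocycle, and $G^\psi$ is its kernel.

\begin{Definition}
A \emph{move} is a map $\lambda\sigma^\mu : \mu\gamma \mapsto \lambda\gamma$, where $s(\lambda) = s(\mu)$ and $\psi(\lambda) = \psi(\mu)$. A \emph{system} is a nonempty finite set $E$ of moves that is closed under inverses. A \emph{word} of length $k \ge 1$ is a composite of $k$ elements of $E$, regarded as a partial bijection of $\Lambda$. Let $W_k$ be the set of words of length at most $k$, let $W_0 = \emptyset$, and let $D_E$ be the union of the domains of the moves in $E$. For $\gamma \in \Lambda$ put
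\[
B_k(\gamma) = \{\gamma\} \cup \{\zeta(\gamma) : \zeta \in W_k,\ \gamma \in \dom\zeta\}.
\]
The \emph{orbit} of $\gamma$ is $O(\gamma) = \bigcup_k B_k(\gamma)$.
\end{Definition}

The sets $B_k(\gamma)$ increase strictly until they reach $O(\gamma)$. Hence $|O(\gamma)| > k$ implies $|B_k(\gamma)| > k$. We put $K_E = \bigcup_{\lambda\sigma^\mu \in E} Z(\lambda,\mu)$. Every compact subset of $G^\psi$ lies in some $K_E$.

\begin{Definition}
Let $M_k = M_k(E)$ be the set of paths that are minimal in $\bigcap_{\zeta \in A} \dom\zeta$ for some nonempty $A \subseteq W_k$, and let $M(E) = \bigcup_k M_k$. A \emph{$k$-head} of $\gamma \in D_E$ is a path that is minimal among those $\omega \le \gamma$ at which every element of $W_k$ defined at $\gamma$ is defined.
\end{Definition}

\begin{Lemma}
\label{l.basic}
Let $E$ be a system.
\begin{enumerate}
\item If a word $\zeta$ is defined at $\omega$, then $\psi(\zeta(\omega)) = \psi(\omega)$, and $\zeta(\omega\delta) = \zeta(\omega)\delta$ for all $\delta \in s(\omega)\Lambda$.
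\item Every minimal element of $\dom(\zeta \circ \lambda\sigma^\mu)$ has the form $\mu\sigma^\lambda(\eta)$, where $\eta \in \lambda \vee \delta$ and $\delta$ is minimal in $\dom\zeta$.
\item Each $M_k$ is finite. Each $\gamma \in D_E$ has a $k$-head, and its $k$-heads lie in $M_k$.
\item $M(E)$ is the set of minimal elements of the domains of words.
\item If $\theta \in W_j$ is defined at $\omega \in M_k$, then $\theta(\omega) \in M_{k+j}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) holds for moves, hence for words.

In a finite union of sets $\omega\Lambda$, every element extends a minimal element, and the minimal elements are among the $\omega$. Suppose that $\dom\zeta$ is such a union. A path $\mu\gamma$ lies in $\dom(\zeta \circ \lambda\sigma^\mu)$ if and only if $\lambda\gamma \in \dom\zeta$. So this domain is the union of the finitely many sets $\mu\sigma^\lambda(\eta)\Lambda$ described in (2). By induction the domain of every word is such a union, and by finite alignment so is a finite intersection of domains. This proves (2) and (3).

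Part (4) holds because $\dom\zeta \cap \dom\xi = \dom(\zeta^{-1}\zeta\xi^{-1}\xi)$.

For (5), let $\omega$ be minimal in $D = \bigcap_{\xi \in A} \dom\xi$, where $A \subseteq W_k$. Then $\theta(\omega)$ lies in $D' = \bigcap_{\xi \in A} \dom(\xi\theta^{-1})$. If $\theta(\omega) = \omega'\delta$ with $\omega' \in D'$, then $\omega = \theta^{-1}(\omega')\delta$ with $\theta^{-1}(\omega') \in D$, so $\delta$ is a vertex. Thus $\theta(\omega)$ is minimal in $D'$.
\end{proof}

\section{The AF core}
\label{s.core}

We call an ample groupoid \emph{locally finite} if each compact subset lies in a compact open subgroupoid. It is \emph{AF} if it is a directed union of compact open principal subgroupoids, that is, if it is locally finite and principal. (See \cite{chls} for the equivalent definitions, and \cite{st} for a homological characterization.)

\begin{Definition}
We say that $\psi$ satisfies the \emph{chain condition} if, for every system $E$, the set $M(E)$ contains no infinite chain $\omega_0 < \omega_1 < \cdots$. We call $\psi$ \emph{nondegenerate} if only vertices have trivial degree. For a closed invariant set $Y \subseteq X$, we call $\psi$ \emph{non-isotropic on $Y$} if $\lambda x = \mu x$, with $x \in Y$ and $\psi(\lambda) = \psi(\mu)$, implies that $\lambda = \mu$.
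\end{Definition}

By \eqref{e.injective}, the last condition says that $G^\psi|_Y$ is principal. For $Y = X$ it is Spielberg's condition of the same name (\cite{sp}, Lemma 9.7). The next lemma is the main step. It shows that the chain condition, which mentions neither cardinalities nor bounds, forces a uniform bound.

\begin{Lemma}
\label{l.chain}
If the orbits of a system $E$ have unbounded cardinalities, then $M(E)$ contains an infinite ascending chain.
\end{Lemma}

\begin{proof}
First note that if $|O(\gamma)| > k \ge 1$ and $\omega$ is a $k$-head of $\gamma$, then $|O(\omega)| > k$. Indeed, write $\gamma = \omega\delta$. Then $B_k(\gamma) \subseteq B_k(\omega)\delta$, and $|B_k(\gamma)| > k$.

Put $k_0 = 1$ and $k_i = \max\{k_{i-1}, |M_{k_{i-1}}|\}$. Fix $m \ge 1$. We construct, by downward induction on $i \le m$, paths $\gamma_i \in M_{k_i}$ with $|O(\gamma_i)| > k_i$. Let $\gamma_m$ be a $k_m$-head of a path whose orbit has more than $k_m$ elements. Suppose that $\gamma_i$ has been chosen, with $i \ge 1$. Since $|B_{k_i}(\gamma_i)| > |M_{k_{i-1}}|$, there is $\zeta_i \in W_{k_i} \cup \{\mathrm{id}\}$ with $\zeta_i(\gamma_i) \notin M_{k_{i-1}}$. Let $\gamma_{i-1}$ be a $k_{i-1}$-head of $\zeta_i(\gamma_i)$. Then $\gamma_{i-1} \in M_{k_{i-1}}$ and $|O(\gamma_{i-1})| > k_{i-1}$. Moreover
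\[
\zeta_i(\gamma_i) = \gamma_{i-1}\delta_i,
\]
where $\delta_i$ is not a vertex, because the left side is not in $M_{k_{i-1}}$.

Now put $\omega_0 = \gamma_0$ and $\omega_i = \zeta_1 \cdots \zeta_i(\gamma_i)$. By Lemma \ref{l.basic}(1) and induction, $\omega_i$ is defined and equals $\omega_{i-1}\delta_i$. So $\omega_0 < \cdots < \omega_m$. By Lemma \ref{l.basic}(5), $\omega_i \in M_{n_i}$, where $n_i = k_i + (k_1 + \cdots + k_i)$. The sets $M_{n_i}$ are finite and do not depend on $m$. K\"onig's lemma therefore gives an infinite chain.
\end{proof}

\begin{Lemma}
\label{l.bounded}
If every orbit of $E$ has at most $N$ elements, then $M(E) = M_N$.
\end{Lemma}

\begin{proof}
Let $\omega$ be minimal in the domain of a word, and let $\omega'$ be an $N$-head of $\omega$. We show by induction on length that every word defined at $\omega$ is defined at $\omega'$. Minimality then gives $\omega = \omega' \in M_N$.

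Let $e\xi$ be defined at $\omega$, where $e \in E$, and $\xi$ is the identity or a word defined at $\omega'$. Since $O(\omega) = B_{N-1}(\omega)$, we have $\xi(\omega) = \xi'(\omega)$ for some $\xi' \in W_{N-1} \cup \{\mathrm{id}\}$. Then $e\xi' \in W_N$ is defined at $\omega$, hence at $\omega'$. Lemma \ref{l.basic}(1) and right cancellation give $\xi(\omega') = \xi'(\omega')$. So $e\xi$ is defined at $\omega'$.
\end{proof}

\begin{Theorem}
\label{t.af}
Let $\Lambda$ be a countable finitely aligned category of paths, and let $\psi$ be a functor from $\Lambda$ to a countable group. The following are equivalent.
\begin{enumerate}
\item $\psi$ satisfies the chain condition.
\item For every system, the orbits have bounded cardinalities.
\item For every system $E$, the set $M(E)$ is finite.
\item $G^\psi$ is locally finite.
\item $G^\psi|_{\partial\Lambda}$ is locally finite.
\end{enumerate}
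If $\psi$ is nondegenerate, they are also equivalent to
\begin{enumerate}
\item[(6)] For every system $E$, the set of degrees $\psi(M(E))$ is finite.
\end{enumerate}
These conditions imply that $C^*(G^\psi)$ and $C^*(G^\psi|_{\partial\Lambda})$ are AF algebras. For $Y = X$ or $Y = \partial\Lambda$, the groupoid $G^\psi|_Y$ is AF if and only if $\psi$ satisfies the chain condition and is non-isotropic on $Y$.
\end{Theorem}

\begin{proof}
Lemmas \ref{l.chain} and \ref{l.bounded} give (1) $\Rightarrow$ (2) $\Rightarrow$ (3). Clearly (3) implies (1) and (6). If $\psi$ is nondegenerate then the elements of a chain have distinct degrees, so (6) implies (1).

(3) $\Rightarrow$ (4): Let $\zeta = \lambda_1\sigma^{\mu_1} \cdots \lambda_k\sigma^{\mu_k}$ be a word. Induction on $k$, using that the points of $X$ are directed, shows that $x$ lies in the source of $Z(\lambda_1,\mu_1) \cdots Z(\lambda_k,\mu_k)$ exactly when $x$ meets $\dom\zeta$. The element with source $x$ is then $[\zeta(\omega),\omega,\sigma^\omega x]$, for any $\omega \in x \cap \dom\zeta$. Hence
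\[
Z(\lambda_1,\mu_1) \cdots Z(\lambda_k,\mu_k) = \bigcup \{ Z(\zeta(\omega),\omega) : \omega \text{ minimal in } \dom\zeta \}.
\]
Both $\omega$ and $\zeta(\omega)$ lie in the finite set $M(E)$, so there are only finitely many such products. Their union is the subgroupoid generated by $K_E$, which is therefore compact and open. This proves (4).

The characteristic functions of these products span a finite dimensional $*$-algebra, which increases with $E$. The union of these algebras contains the characteristic functions of all $Z(\alpha) = Z(\alpha,\alpha)$, and of all $Z(\lambda,\mu) \subseteq G^\psi$. So it contains every locally constant compactly supported function on $G^\psi$. Thus $C^*(G^\psi)$ is AF, and so is its quotient $C^*(G^\psi|_{\partial\Lambda})$.

(4) $\Rightarrow$ (5) follows by restriction.

(5) $\Rightarrow$ (2): Let $H$ be a compact subgroupoid containing $K_E \cap G|_{\partial\Lambda}$, and cover $H$ by $N$ bisections. Given $\gamma$, choose $z \in \partial\Lambda \cap X_{s(\gamma)}$. The elements $[\gamma',\gamma,z]$, for $\gamma' \in O(\gamma) \setminus \{\gamma\}$, lie in $H$ and have source $\gamma z$. They are distinct by \eqref{e.injective}. So $|O(\gamma)| \le N+1$.

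The last assertion follows, since AF means locally finite and principal.
\end{proof}

We now compare this with \cite{sp}, Theorem 9.8. The two finiteness conditions assumed there are as follows.
\begin{itemize}
\item[(S1)] Every infinite set of paths of one degree has a finite subset with no common extension.
\item[(S2)] Every finite subset of $\psi(\Lambda)$ lies in a finite set $T \subseteq \psi(\Lambda)$ such that $\psi(\bigvee F) \subseteq T$ whenever $F$ is finite and $\psi(F) \subseteq T$.
\end{itemize}

\begin{Corollary}
\label{c.s2}
If $\psi$ is nondegenerate and satisfies {\rm (S2)}, then $G^\psi$ is AF. Thus {\rm (S1)}, non-isotropy and commutativity of the group can all be omitted from Spielberg's theorem.
\end{Corollary}

\begin{proof}
Given $E$, choose $T$ as in (S2) containing the degrees of the paths that occur in $E$. In Lemma \ref{l.basic}(2) we have $\psi(\mu\sigma^\lambda(\eta)) = \psi(\eta)$. Induction on the length of a word therefore gives $\psi(M(E)) \subseteq T$. So condition (6) holds.

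Now let $\lambda x = \mu x = y$ with $\psi(\lambda) = \psi(\mu)$, and choose $T$ as in (S2) containing this degree. The set $y_T = \{\gamma \in y : \psi(\gamma) \in T\}$ is directed, because any $\alpha, \beta \in y$ have a minimal common extension in $y$. Its chains have at most $|T|$ elements, so it has a largest element $\omega$. Write $\omega = \mu\delta$, with $\delta \in x$. Then $\lambda\delta \in y_T$, so $\lambda\delta \le \mu\delta$. These paths have the same degree, so they are equal. Hence $\lambda = \mu$.
\end{proof}

\begin{Corollary}
\label{c.ufp}
Let $P$ be any submonoid of $Q$ with $P \cap P^{-1}$ trivial. Suppose that $\psi(\Lambda) \subseteq P$, and that whenever $\psi(\gamma) = pq$ with $p, q \in P$, there is a unique factorization of $\gamma$ into paths of degrees $p$ and $q$. Then $G^\psi$ is AF.
\end{Corollary}

\begin{proof}
Paths of the same degree with a common extension are equal, so $\psi$ is non-isotropic on $X$. Suppose that $M(E)$ contains an infinite ascending chain, and let $S$ be the finite set of degrees that occur in $E$. The sets $S(\omega) = \{p \in S : \psi(\omega) \in pP\}$ increase along the chain. So there are $\omega < \omega'$ in $M(E)$ with $S(\omega) = S(\omega')$.

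Let $\xi$ be the identity or a word defined at $\omega$, and suppose that $\lambda\sigma^\mu \in E$ is defined at $\xi(\omega')$. Then $\psi(\mu) \in S(\omega') = S(\omega)$, so $\xi(\omega)$ has an initial segment of degree $\psi(\mu)$. Since $\xi(\omega) \le \xi(\omega')$, this segment is $\mu$. By induction every word defined at $\omega'$ is defined at $\omega$. This contradicts $\omega' \in M(E)$.
\end{proof}

\begin{Remark}
The core of the maximal abelian degree functor $\theta_\Lambda$ of \cite{sp}, Definition 9.1, is a clopen subgroupoid of the core of every abelian degree functor. So some abelian degree functor has an AF core if and only if $\theta_\Lambda$ satisfies the chain condition and is non-isotropic on $X$.
\end{Remark}

\begin{Example}
The following examples separate the various conditions.
\begin{enumerate}
\item Take paths $\alpha_i \in u\Lambda v_i$ and $\beta_i \in v_i\Lambda w$ of degree $1$, for $i \in \IN$, and identify all the products $\alpha_i\beta_i$. Then Corollary \ref{c.s2} applies, but (S1) fails.

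\item Let $\Lambda = \{0,2,3,4,\ldots\}$, with $\psi$ the inclusion in $\IZ$. Corollary \ref{c.ufp} applies. But $n \vee (n+1) = \{n+3,n+4\}$ for $n \ge 2$, so (S2) fails. Thus unique factorization does not give all the hypotheses of \cite{sp}, Theorem 9.8, as is stated in Remark 9.9 there, although it does give the conclusion.

\item Let $\Lambda \subseteq \IZ/2 \times \IZ$ consist of zero and all elements with positive second coordinate, and let $\psi$ be that coordinate. Orbits have at most two elements, so the chain condition holds. But $(0,1)x = (1,1)x$ for $x = \Lambda$. So the chain condition does not imply non-isotropy.

\item Without finite alignment the core need not even be amenable. We modify \cite{sp}, Example 4.11. Let $g_1$, $g_2$ freely generate $\mathbb{F}_2$, and let $g_0 = 1$. Form a $2$-graph with edges $\gamma_t \in u\Lambda w$ and $\beta_i \in y_i\Lambda v$ of degree $(1,0)$, edges $\delta_t \in v\Lambda w$ and $\alpha_i \in y_i\Lambda u$ of degree $(0,1)$, and relations $\alpha_i\gamma_t = \beta_i\delta_{g_it}$, for $t \in \mathbb{F}_2$ and $i = 0,1,2$. The degree functor is nondegenerate and satisfies (S1) and (S2). The shifts preserve the rings of finite and cofinite sets, so the cofinite ultrafilter on $u\Lambda$ is a unit of Spielberg's groupoid. The degree zero maps $\sigma^{\alpha_0}\beta_0\sigma^{\beta_i}\alpha_i : \gamma_t \mapsto \gamma_{g_it}$ fix this unit, and their germs there generate $\mathbb{F}_2$.
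\end{enumerate}
\end{Example}

\section{Amenability}
\label{s.amenable}

An ample Hausdorff groupoid $H$ is amenable if and only if the following holds (\cite{bo}, section 5.6, after approximating and normalizing). For each compact $K \subseteq H$ and $\eps > 0$ there is a locally constant, compactly supported function $m : H \to [0,\infty)$, whose restriction $m^x$ to $r^{-1}(x)$ is a probability measure for $x \in r(K) \cup s(K)$, such that
\begin{equation}
\label{e.reiter}
\| m^{r(h)} - h\, m^{s(h)} \|_1 < \eps \qquad (h \in K).
\end{equation}
We use two further facts about second countable $H$. First, $H$ is amenable if and only if $C^*(H)$ is nuclear (\cite{bo}, 5.6.17 and 5.6.18). Second, if $H$ has a continuous cocycle into a countable amenable group, then $H$ is amenable if and only if the kernel is (\cite{rw}, section 4; the abelian case is \cite{sp}, Proposition 9.3).

\begin{Definition}
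A \emph{cutting rule} $p$ consists of a finite set $F \subseteq \Lambda$ and, for each path $\gamma$ with $r(\gamma) \in F$, a probability measure $p_\gamma$ on $[\gamma] \cap F$ that depends only on the set $[\gamma] \cap F$. The \emph{tail distribution} $\widehat{p}_\gamma$ is the image of $p_\gamma$ under $\omega \mapsto \sigma^\omega\gamma$. We say that $p$ is a rule \emph{for} a system $E$ if $F$ contains the ranges of the paths that occur in $E$.
\end{Definition}

For $\omega \in x \in X$ put $u(\omega,x) = [\omega,s(\omega),\sigma^\omega x]$, an element with range $x$. For fixed $x$ these elements are distinct. Given a cutting rule, and $x \in X_v$ with $v \in F$, we have $[\gamma] \cap F = x \cap F$ for all sufficiently large $\gamma \in x$. Let $p_x = p_\gamma$ for such $\gamma$, and let $m_p^x$ be the image of $p_x$ under $\omega \mapsto u(\omega,x)$. Together these measures form a locally constant, compactly supported function $m_p$ on $G$.

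\begin{Lemma}
\label{l.defect}
Let $h = [\lambda,\mu,z]$, with $r(\lambda), r(\mu) \in F$. For all sufficiently large $\gamma \in z$,
\[
\| m_p^{r(h)} - h\, m_p^{s(h)} \|_1 = \| \widehat{p}_{\lambda\gamma} - \widehat{p}_{\mu\gamma} \|_1 .
\]
\end{Lemma}

\begin{proof}
Take $\gamma$ so large that $[\lambda\gamma] \cap F = \lambda z \cap F$ and $[\mu\gamma] \cap F = \mu z \cap F$. Put $z' = \sigma^\gamma z$. If $\mu\gamma = \omega\delta$, then $u(\omega,\mu z) = [\mu\gamma,\delta,z']$, and so $h\,u(\omega,\mu z) = [\lambda\gamma,\delta,z']$. Similarly, if $\lambda\gamma = \omega\delta$, then $u(\omega,\lambda z) = [\lambda\gamma,\delta,z']$. Thus the two measures on the left are the images of the two on the right under $\delta \mapsto [\lambda\gamma,\delta,z']$. This map is injective by \eqref{e.injective}.
\end{proof}

\begin{Theorem}
\label{t.amenable}
Let $\Lambda$ and $\psi : \Lambda \to Q$ be as in Theorem \ref{t.af}, and let $Y \subseteq X$ be closed and invariant. The following are equivalent.
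\begin{enumerate}
\item $G^\psi|_Y$ is amenable.
\item For every system $E$ and $\eps > 0$ there is a cutting rule $p$ for $E$ such that, whenever $\lambda\sigma^\mu \in E$ and $z \in Y \cap X_{s(\mu)}$,
\[
\| \widehat{p}_{\lambda\gamma} - \widehat{p}_{\mu\gamma} \|_1 < \eps
\]
for all sufficiently large $\gamma \in z$.
\end{enumerate}
If $Q$ is amenable, in particular if $Q$ is trivial, they are also equivalent to nuclearity of $C^*(G|_Y)$.
\end{Theorem}

The choices $Y = X$ and $Y = \partial\Lambda$ give criteria for $\CT C^*(\Lambda)$ and $C^*(\Lambda)$. When $Y = X$ we may take $z = [\gamma]$, so (2) simply requires the inequality for all $\gamma \in s(\mu)\Lambda$.

\begin{proof}
Write $H = G^\psi|_Y$ and $K = K_E \cap H$.

(2) $\Rightarrow$ (1): By Lemma \ref{l.defect}, $m_p$ satisfies \eqref{e.reiter} on $K$. It is a function on $G$, so we must move it to $H$. Enumerate the sets $Z(\alpha,\beta)$ as $V_1, V_2, \ldots$. For $g \in G$, let $V_i$ be the first of these with $c(V_i) = \{c(g)\}$ and $s(g) \in s(V_i)$, and let $t(g)$ be the element of $V_i$ with source $s(g)$. Put $\kappa(g) = g\,t(g)^{-1}$. Then $\kappa$ maps $G|_Y$ into $H$, preserves ranges, and satisfies $\kappa(hg) = h\kappa(g)$ for $h \in H$. The index $i$ is a locally constant function of $g$, so locally $\kappa$ is right multiplication by a compact open bisection. Hence the measures $\kappa_* m_p^x$, for $x \in Y$, form a locally constant, compactly supported function on $H$. Taking images does not increase $\ell^1$-distances, so this function satisfies \eqref{e.reiter}.

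(1) $\Rightarrow$ (2): Choose $m$ as in \eqref{e.reiter}, and let $U = r(K) = s(K)$. Cover the support of $m$ by sets $Z(\alpha_i,\beta_i)$, $1 \le i \le n$. For $y \in \bigcup_i Z(\beta_i)$, let $\omega(y)$ be the first element of $y \cap \bigvee\{\beta_i : \beta_i \in y\}$ in a fixed enumeration of $\Lambda$. This is a locally constant function with finitely many values. When $s(g) = y \in \bigcup_i Z(\beta_i)$, put
\[
\pi(g) = g\,u(\omega(y),y).
\]
The map $\pi$ commutes with left multiplication, so the measures $\pi_* m^x$ again satisfy \eqref{e.reiter}.

If $g \in Z(\alpha_i,\beta_i)$, then $\omega(s(g)) = \beta_i\delta$ for some $\delta$. Thus $g = [\alpha_i\delta,\beta_i\delta,z']$ for some $z'$, and $\pi(g) = u(\alpha_i\delta,r(g))$. So for $x \in U$, the measure $\pi_* m^x$ is the image, under $\omega \mapsto u(\omega,x)$, of a finitely supported probability measure $q_x$ on $x$. The support of $m$ is a finite disjoint union of compact open sets, each contained in some $Z(\alpha_i,\beta_i)$, on which $m$ and $\delta$ are constant. Hence $x \mapsto q_x$ is locally constant on the compact set $U$. So there is a finite set $F$ such that $q_x$ is supported in $F$ and depends only on $x \cap F$. Enlarge $F$ to contain the ranges of the paths in $E$.

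For $r(\gamma) \in F$, let $p_\gamma = q_x$ if $[\gamma] \cap F = x \cap F$ for some $x \in U$, and otherwise let $p_\gamma$ be the point mass at $r(\gamma)$. This is a cutting rule, and $m_p^x = \pi_* m^x$ for $x \in U$. Lemma \ref{l.defect} now gives (2).

The last assertion follows from the two facts quoted at the beginning of the section.
\end{proof}

\section{Growth}
\label{s.growth}

\begin{Definition}
The \emph{growth function} of a system $E$ is
\[
j_E(k) = \max_{\gamma \in \Lambda} \bigl| [\gamma] \cap M_k(E) \bigr|.
\]
We say that $\psi$ has \emph{subexponential growth} if $\liminf_k k^{-1}\log j_E(k) = 0$ for every system $E$.
\end{Definition}

Thus we count only those elements of $M_k$ that have a common extension. By Theorem \ref{t.af}, the chain condition holds if and only if every $j_E$ is bounded. The averaging over nested sets in the next proof is a device of Kaimanovich (\cite{kai}).

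\begin{Theorem}
\label{t.growth}
If $\psi$ has subexponential growth, then $G^\psi$ is amenable. If also $Q$ is amenable, then $G$ is amenable, and $\CT C^*(\Lambda)$ and $C^*(\Lambda)$ are nuclear.
\end{Theorem}

\begin{proof}
Fix a system $E$ and $k \ge 2$. For $\gamma \in D_E$ and $0 \le i \le k$ put
\[
T_i(\gamma) = \{ \sigma^{\omega'}\gamma' : \gamma' \in B_i(\gamma),\ \omega' \text{ a $k$-head of } \gamma' \}.
\]
We claim that $T_i(\gamma) = \{\sigma^\omega\gamma : \omega \in H_i(\gamma)\}$ for a set $H_i(\gamma) \subseteq [\gamma] \cap M_{2k}$ that depends only on $[\gamma] \cap M_{2k}$.

To see this, let $\gamma' = \theta(\gamma)$ with $\theta \in W_i \cup \{\mathrm{id}\}$. If $\omega'$ is a $k$-head of $\gamma' = \omega'\delta$, then $\theta^{-1}$ is defined at $\omega'$, and $\gamma = \theta^{-1}(\omega')\delta$. By Lemma \ref{l.basic}(1), the paths $\theta^{-1}(\omega')$ obtained in this way are exactly the initial segments of $\gamma$ that are minimal in
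\[
\bigcap \{ \dom(\xi\theta) : \xi \in W_k,\ \gamma \in \dom(\xi\theta) \}.
\]
These paths lie in $M_{2k}$. The set $[\gamma] \cap M_{2k}$ determines which elements of $W_{2k}$ are defined at $\gamma$, and so it determines these paths. Taking the union over $\theta$ proves the claim.

By right cancellation, $\omega \mapsto \sigma^\omega\gamma$ is injective. So $a_i = |T_i(\gamma)| = |H_i(\gamma)|$ satisfies $1 \le a_i \le j_E(2k)$. Let $p_\gamma$ be the average, over $1 \le i \le k-1$, of the uniform measures on $H_i(\gamma)$. For $\gamma \notin D_E$ let $p_\gamma$ be the point mass at $r(\gamma)$. This is a cutting rule for $E$, with $F = M_{2k} \cup r(M_{2k})$. The measure $\widehat{p}_\gamma$ is the average of the uniform measures on the sets $T_i(\gamma)$.

Let $\gamma' = e(\gamma)$ with $e \in E$. For $1 \le i \le k-1$, both $T_i(\gamma)$ and $T_i(\gamma')$ contain $T_{i-1}(\gamma)$ and are contained in $T_{i+1}(\gamma)$. Their uniform measures are therefore at distance at most
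\[
2(1 - a_{i-1}/a_{i+1}) \le 2\log(a_{i+1}/a_{i-1}).
\]
Summing over $i$, we obtain
\[
\| \widehat{p}_{\gamma'} - \widehat{p}_\gamma \|_1 \le \frac{2}{k-1} \log\frac{a_k a_{k-1}}{a_1 a_0} \le \frac{4\log j_E(2k)}{k-1}.
\]
Since $j_E$ is nondecreasing, the hypothesis makes the right side arbitrarily small. Now apply Theorem \ref{t.amenable}.
\end{proof}

For the rest of the paper $\psi$ is trivial, so that every $\lambda\sigma^\mu$ is a move. Theorem \ref{t.growth} then requires no degree functor at all.

\begin{Lemma}
\label{l.length}
Let $\ell : \Lambda \to \IN$ satisfy
\[
\ell(\beta) \le \ell(\alpha\beta) \le \ell(\alpha) + \ell(\beta), \qquad \ell(\eta) \le \max\{\ell(\alpha),\ell(\beta)\} \quad (\eta \in \alpha \vee \beta).
\]
Put $N_\ell(n) = \sup_\gamma |\{\alpha \le \gamma : \ell(\alpha) \le n\}|$. For each system $E$ there is $C$ such that $j_E(k) \le N_\ell(Ck)$ for all $k$.
\end{Lemma}

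\begin{proof}
Let $C$ bound $\ell$ on the paths that occur in $E$. In Lemma \ref{l.basic}(2) we have $\ell(\mu\sigma^\lambda(\eta)) \le C + \max\{C,\ell(\delta)\}$. By induction, $\ell \le Ck$ on the minimal elements of the domain of a word in $W_k$. This bound passes to minimal common extensions, so it holds on $M_k$.
\end{proof}

An \emph{atom} is a minimal element of $\Lambda \setminus \Lambda^0$.

\begin{Corollary}
\label{c.distributive}
Suppose that each $[\gamma]$ is a finite distributive lattice containing at most $d$ atoms. Then $j_E(k) = O(k^d)$ for every system $E$. Hence $\CT C^*(\Lambda)$ and $C^*(\Lambda)$ are nuclear.
\end{Corollary}

\begin{proof}
By Birkhoff's theorem, $[\gamma]$ is the lattice of hereditary subsets of its poset $P_\gamma$ of join-irreducible elements. If $\gamma = \alpha\beta$, then $P_\alpha$ is the hereditary subset corresponding to $\alpha$, and $P_\beta \cong P_\gamma \setminus P_\alpha$. If $\eta \in \alpha \vee \beta$, then $\eta$ is the join of $\alpha$ and $\beta$ in $[\eta]$, so $P_\eta = P_\alpha \cup P_\beta$. Hence the largest size $\ell(\gamma)$ of a chain in $P_\gamma$ satisfies the hypotheses of Lemma \ref{l.length}.

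Let $A$ be an antichain in $P_\gamma$. Let $\alpha$ correspond to the set of elements strictly below some element of $A$, and write $\gamma = \alpha\beta$. The elements of $A$ are minimal in $P_\gamma \setminus P_\alpha$, so they give distinct atoms of $[\beta]$. Thus $|A| \le d$. By Dilworth's theorem, $P_\gamma$ is a union of $d$ chains. If $\alpha' \le \gamma$ and $\ell(\alpha') \le n$, then $P_{\alpha'}$ meets each of these chains in an initial part with at most $n$ elements. Therefore $N_\ell(n) \le (n+1)^d$.
\end{proof}

This covers finitely aligned higher-rank graphs and finitely generated right-angled Artin monoids by a single argument. It also covers all the divisibility monoids of Droste and Kuske (\cite{dk}), and it does not ask that $\Lambda$ embed in a groupoid.

\section{Example: Garside monoids}
\label{s.garside}

We now show that for Garside monoids the converse of Theorem \ref{t.growth} holds. The proof is an induction that leaves the class of monoids, so we use the description of Garside structures by lattices (compare \cite{hae}, section 10).

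\begin{Definition}
A \emph{Garside lattice} $(L,\tau)$ is a nonempty poset $L$, with binary joins and finite intervals $[g,h]$, together with an order automorphism $\tau$. We require that $g \le \tau g$ for all $g$, and that for all $g$, $h$ there be $n \ge 0$ with $h \le \tau^n g$. An action of a group on $L$ is \emph{geometric} if it is a free action by order automorphisms that commute with $\tau$, and has finitely many orbits. A \emph{height} is a function $b : L \to \IZ$ such that
\[
b(g \vee h) = \max\{b(g),b(h)\}, \qquad b(\tau g) = b(g) + 1.
\]
For a height $b$, let $\rho_b(g)$ be the largest element of $\{h \in [g,\tau g] : b(h) = b(g)\}$.
\end{Definition}

The last set is finite and closed under joins, so $\rho_b(g)$ exists. Heights are order preserving, and $\rho_b$ is unchanged when a constant is added to $b$.

\begin{Lemma}
\label{l.heights}
Let $b$ and $b'$ be heights.
\begin{enumerate}
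\item If $g \le h$ and $b(g) = b(h)$, then $\rho_b g \le \rho_b h$.
\item $b(h) \le b(g)$ if and only if $h \le \rho_b^n g$ for some $n \ge 0$.
\item If $\rho_b g = h$ and $\rho_{b'} h = \rho_b h$, then $\rho_{b'} g = h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The element $h \vee \rho_b g$ lies in $[h,\tau h]$ and has height $b(h)$.

(2) One direction is clear. For the other, we show by induction on $n$ that $h \le \tau^n g$ and $b(h) \le b(g)$ imply $h \le \rho_b^n g$. This is trivial for $n = 0$. For $n \ge 1$, the element $g \vee \tau^{1-n}h$ lies in $[g,\tau g]$ and has height $b(g)$. So $h \le \tau^{n-1}\rho_b g$, and the inductive hypothesis applies to $\rho_b g$.

(3) Put $k = \rho_b h = \rho_{b'} h$, so that $b(k) = b(g)$. Since $g \le h \le \tau g$, the value $b'(h)$ is either $b'(g)$ or $b'(\tau g)$. In the second case $\tau g \le k$, because $\tau g \in [h,\tau h]$. This contradicts $b(k) = b(g)$. Hence $b'(h) = b'(g)$, and $h \le \rho_{b'} g \le k$ by (1). Then $b(\rho_{b'} g) = b(g)$, so $\rho_{b'} g \le \rho_b g = h$.
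\end{proof}

\begin{Lemma}
\label{l.finiteorbit}
Let an amenable group $\Gamma$ act geometrically on a Garside lattice with more than one element. There are a height $b$, a finite index subgroup $\Gamma'$, and a homomorphism $\chi : \Gamma' \to \IZ$ such that $b(\gamma g) = b(g) + \chi(\gamma)$ for all $\gamma \in \Gamma'$ and $g \in L$.
\end{Lemma}

\begin{proof}
A fixed point of $\tau$ would be both the largest and the smallest element of $L$. So $g < \tau g$ for all $g$. Fix $g_0 \in L$. Since intervals are finite, $\min\{n \in \IZ : g \le \tau^n g_0\}$ exists for each $g$, and this defines a height.

Let $\CB$ be the set of heights modulo constants. Identify it with the set of heights vanishing at $g_0$, with the topology of pointwise convergence. Every element of $L$ lies in one of the finite sets $[\tau^{-n}g_0,\tau^n g_0]$, on which such heights are bounded by $n$. So $\CB$ is a nonempty compact metrizable space. The group $\Gamma$ acts on it by homeomorphisms, and by amenability there is an invariant probability measure $\nu$.

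For $h \in [g,\tau g]$ let $C(g,h) = \{b' \in \CB : \rho_{b'} g = h\}$, a clopen set. The pairs $(g,h)$ form finitely many $\Gamma$-orbits, so the numbers $\nu(C(g,h))$ take only finitely many values. Choose $b$ in the support of $\nu$, and put $g_n = \rho_b^n g_0$ and $C_n = C(g_n,g_{n+1})$. These are neighborhoods of $b$, so their measures are positive, and hence bounded away from zero. They decrease, by Lemma \ref{l.heights}(3).

If $b' \in \bigcap_n C_n$, then $\rho_{b'}^n g_0 = g_n$ for all $n$. By Lemma \ref{l.heights}(2), $b'$ and $b$ are nonpositive on the same set. Translating by powers of $\tau$, we see that $b' = b$. Therefore $\nu(\{b\}) > 0$, and the orbit of $b$ in $\CB$ is finite. Let $\Gamma'$ be its stabilizer.
\end{proof}

\begin{Proposition}
\label{p.virtuallyabelian}
An amenable group $\Gamma$ that acts geometrically on a Garside lattice is finitely generated and virtually abelian.
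\end{Proposition}

\begin{proof}
We use induction on $N = \max_g |[g,\tau g]|$. If $N = 1$, then $L$ is a point and $\Gamma$ is trivial. Otherwise take $b$, $\Gamma'$ and $\chi$ from Lemma \ref{l.finiteorbit}. Put $\Gamma_0 = \ker\chi$, $L_0 = b^{-1}(0)$ and $\rho = \rho_b|_{L_0}$. The set $L_0$ is nonempty and closed under joins. Two of its points in the same $\Gamma'$-orbit are in the same $\Gamma_0$-orbit, so $\Gamma_0 \backslash L_0$ is finite. The map $\rho$ commutes with $\Gamma_0$, and it is order preserving by Lemma \ref{l.heights}(1).

Choose $m \ge 1$ such that $\rho^m$ induces an idempotent map of $\Gamma_0 \backslash L_0$, and let $L_1 = \rho^m(L_0)$. Then $\rho^m$ maps each orbit in $L_1$ equivariantly to itself, and so bijectively. Hence $\rho$ restricts to a bijection of $L_1$. We claim that $(L_1,\rho)$ is a Garside lattice.

Let $g, h \in L_1$. By Lemma \ref{l.heights}(2) there is $n$ with $g \le \rho^n h$ and $h \le \rho^n g$. Applying $\rho^i$, and using $\rho^n \le \tau^n$, we find that
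\[
\tau^{-n}\rho^i g \le \rho^i h \le \tau^n\rho^i g \qquad (i \ge 0).
\]
So the pairs $(\rho^i g,\rho^i h)$ lie in finitely many $\Gamma_0$-orbits. Since $\rho$ is injective on $L_1$, it follows that $(\rho^k g,\rho^k h) = (\gamma g,\gamma h)$ for some $k \ge 1$ and $\gamma \in \Gamma_0$. Thus $\rho g \le \rho h$ implies $g \le h$, and $\rho$ is an order automorphism of $L_1$. Next, $R = (\rho|_{L_1})^{-m}\rho^m$ is an order preserving retraction of $L_0$ onto $L_1$. So $R(g \vee h)$ is the join of $g$ and $h$ in $L_1$. The remaining requirements follow from the definition of $\rho$ and Lemma \ref{l.heights}(2). This proves the claim.

The amenable group $\Gamma_0$ acts geometrically on $(L_1,\rho)$, and $[g,\rho g] \subseteq [g,\tau g] \setminus \{\tau g\}$. By induction, $\Gamma_0$ is virtually abelian, with finitely many generators $\gamma_1, \ldots, \gamma_r$.

Fix $g \in L$, and choose $n$ with $\gamma_i g \in [\tau^{-n}g,\tau^n g]$ for all $i$. These relations are preserved by $\tau$. So the images of the tuple $(g,\gamma_1 g,\ldots,\gamma_r g)$ under the powers of $\tau$ lie in finitely many $\Gamma'$-orbits. Hence there are $k \ge 1$ and $z \in \Gamma'$ with $\tau^k g = zg$ and $\tau^k\gamma_i g = z\gamma_i g$ for all $i$. Then $z\gamma_i g = \gamma_i zg$, so $z$ centralizes $\Gamma_0$ by freeness. Also $\chi(z) = k \ne 0$. Therefore $\Gamma_0 \times \langle z \rangle$ has finite index in $\Gamma$.
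\end{proof}

Let $\Lambda$ be a Garside monoid, with Garside element $\Delta$ and group of fractions $\Gamma$. We use the following standard facts (\cite{deh}). The monoid $\Lambda$ is a category of paths in which any two elements have a least common extension. When ordered by $g \le h \Leftrightarrow g^{-1}h \in \Lambda$, and given the map $\tau g = g\Delta$, the group $\Gamma$ is a Garside lattice. The set $S$ of left divisors of $\Delta$ is finite. The left divisors of $\Delta^n$ coincide with its right divisors, and they form the set $S^n$ of products of $n$ elements of $S$.

\begin{Theorem}
\label{t.garside}
For a Garside monoid $\Lambda$ with group $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\CT C^*(\Lambda)$ is nuclear.
\item $C^*(\Lambda)$ is nuclear.
\item $\Gamma$ is amenable.
\item $\Gamma$ is virtually abelian.
\item Every $j_E$ is bounded by a polynomial.
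\item The trivial functor has subexponential growth.
\end{enumerate}
\end{Theorem}

\begin{proof}
Nuclearity passes to quotients, so (1) implies (2). Since $\Lambda$ is directed, $\partial\Lambda$ is the single point $x = \Lambda$, and $[\alpha,\beta,x] \mapsto \alpha\beta^{-1}$ identifies $G|_{\partial\Lambda}$ with $\Gamma$. So (2) implies (3). Left multiplication is a geometric action of $\Gamma$ on itself, so (3) implies (4) by Proposition \ref{p.virtuallyabelian}.

By the facts just quoted, $\ell(\alpha) = \min\{n : \alpha \le \Delta^n\}$ satisfies the hypotheses of Lemma \ref{l.length}, and $N_\ell(n) \le |S^n|$. Virtually abelian groups have polynomial growth, so (4) implies (5). Clearly (5) implies (6), and (6) implies (1) by Theorem \ref{t.growth}.
\end{proof}

For Artin monoids of finite type, the failure of amenability in the noncommutative case is due to Crisp and Laca (\cite{cl}).

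\begin{Remark}
\label{r.sharp}
The proof shows that $j_E$ grows at most exponentially for every Garside monoid. Since the braid monoid $\langle a,b \mid aba = bab \rangle$ has non-nuclear algebras, ``subexponential'' cannot be relaxed to ``at most exponential'' in Theorem \ref{t.growth}.

On the other hand, let $\Lambda$ be the positive cone of a countable totally ordered amenable group, and suppose that $\Lambda$ contains a free monoid on two generators. (The group $\IZ \wr \IZ$ has such an order.) For the trivial functor, and the system given by these generators and their inverses, all $2^k$ products of length $k$ lie in $M_k$ and have a common extension. So the growth is exponential. Yet the algebras are nuclear, by Theorem \ref{t.growth} applied to the inclusion of $\Lambda$ in the group. Thus the choice of degree functor matters in Theorem \ref{t.growth}, whereas the criterion of Theorem \ref{t.amenable} is exact for every functor into an amenable group.
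\end{Remark}

\end{document}
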